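\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\B}{\mathrm{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\tors}{\mathrm{tors}}

\title{The higher Ekedahl invariants of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ekedahl extracted a sequence of invariants $e_k(G)$ from the class of the classifying stack of a finite group $G$ and determined them for $k\le 2$ in characteristic zero. We give a formula for all $k$, valid in every characteristic, in terms of the homology of explicit categories of commuting tuples in $G$. The third invariant turns out to be a finite group and a stable birational invariant. We deduce that the classifying stacks of $\mathrm{PSL}_3(q)$ and $\mathrm{PSU}_3(q)$ have non-trivial class whenever $q$ is not a prime and is invertible in the base field.
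\end{abstract}

The integral cohomology of smooth and proper varieties extends to a sequence of homomorphisms $H^i$ on the Grothendieck group of algebraic stacks. Ekedahl applied them to the classifying stack of a finite group $G$ and obtained invariants $e_k(G):=H^{-k}(\{\B G\})$. He proved in characteristic zero (\cite[Thm.~5.1]{Ek}) that $e_0(G)=\{\Z\}$, that $e_1(G)=0$ and that $e_2(G)$ is the class of the dual of the Bogomolov multiplier $B_0(G)$. For $k>2$ his theorem says only that $e_k(G)$ is a difference of classes of finite groups.

The higher invariants have since been shown to vanish in some cases, by Martino \cite{Ma} and, whenever $\B G$ is mixed Tate, by Scavia \cite{Sc}. Scavia also defined their $\ell$-adic parts in characteristic $p\ne\ell$ and extended Ekedahl's theorem to $p$ sufficiently large in terms of $G$ (\cite[Thm.~1.3]{Sc}). Our aim is to remove the restrictions on both $k$ and $p$. We attach to $G$ topological categories $\cC_{r,n}$, whose objects are commuting tuples in $G$, and prove (Theorem \ref{main}) that
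\[
e_k(G)=\sum_{0\le r\le k/2}(-1)^r\binom nr\{H_{k-2r}(\B\cC_{r,n-r})\}\qquad\text{for all }n\ge k.
\]

The idea is to embed $\B G$ in the stack of $G$-torsors that may ramify along $n$ divisors. This stack has finitely many points and is not separated, but up to degree $n$ its homology behaves like that of a smooth and proper variety. For one divisor its homotopy type is a variant of the classifying spaces for branched covers of Brand \cite{Br} and Samperton \cite{Sa}.

We then describe $e_3(G)$ in terms of commuting pairs and use it to show that infinitely many invariants of $\mathrm{PSL}_3(q)$ and $\mathrm{PSU}_3(q)$ are non-zero when $q$ is not a prime. Ekedahl's theorem cannot detect this, as $B_0$ vanishes for simple groups \cite{Ku}. (Groups with $B_0(G)=0$ and $\{\B G\}\ne1$ were first found in \cite{Sc2}, using unramified cohomology.) In the last section we prove that $e_3(G)$, like $e_2(G)$, depends only on the stable birational type of the invariant field of $G$.

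\section{Preliminaries}

Let $\kk$ be an algebraically closed field and $\ell$ a prime invertible in $\kk$. For a smooth variety $Y$ of dimension $d$ we put $H_k(Y):=H_c^{2d-k}(Y,\Z_\ell)$, ignoring Tate twists. Let $L_0$ be the Grothendieck group of finitely generated $\Z_\ell$-modules with respect to direct sums. The homomorphisms $H^i\colon K_0(\mathrm{Stck}_\kk)\to L_0$ of \cite[\S4]{Sc} satisfy $H^i(\{Y\}/\mathbb L^m)=\{H^{i+2m}(Y,\Z_\ell)\}$ for $Y$ smooth and proper, and they vanish on stacks of dimension $<i/2$. In characteristic zero, giving them for all $\ell$ is the same as giving Ekedahl's homomorphisms. For a stack $X$ of pure dimension $d$ we put $e_k(X):=H^{2d-k}(\{X\})$, so that $e_k(G)=e_k(\B G)$.

We shall use Gabber's theorem (\cite[Thm.~2.1]{IT}): given a projective variety and a proper closed subset, there is an alteration of degree prime to $\ell$, with smooth projective source, on which the inverse image of the subset is a divisor with simple normal crossings.

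We also need weight complexes, which go back to Gillet and Soul\'e \cite{GS}. Bondarko \cite{Bo1,Bo2,Bo3} constructed an exact functor from geometric motives with $\Z_\ell$-coefficients to the bounded homotopy category of Chow motives. It is the identity on Chow motives and it is monoidal \cite{Ao}. Applying it to the motive of a smooth variety $Y$, and then applying $H_k$ to each term, gives a bounded complex $W_k(Y)$ of finitely generated $\Z_\ell$-modules. This complex is covariant in $Y$ up to homotopy and has the following standard properties (see also \cite{De} for Gysin maps and \cite{Ke} for duality in positive characteristic).
\begin{itemize}
\item[(W1)] A vector bundle projection induces an isomorphism on $W_k$. There are Mayer--Vietoris triangles and, for $D\subset Y$ smooth and closed of codimension $c$, Gysin triangles $W_k(Y\setminus D)\to W_k(Y)\to W_{k-2c}(D)$, natural for open immersions.
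\item[(W2)] If $Y'\to Y$ is a projective alteration of smooth varieties of degree prime to $\ell$, then $W_k(Y')\to W_k(Y)$ has a section.
\item[(W3)] Let $Y$ be the complement of a divisor $E$ with simple normal crossings in a smooth projective $\overline Y$, and let $E^{(j)}$ be the disjoint union of the $j$-fold intersections of its components. Then $W_k(Y)$ is the complex of Gysin maps
\[
H_k(\overline Y)\to H_{k-2}(E^{(1)})\to H_{k-4}(E^{(2)})\to\cdots,
\]
starting in degree $0$. By (W2) and Gabber's theorem, $W_k(Y)$ is therefore represented by a complex in degrees $0\le j\le k/2$ for every smooth quasi-projective $Y$.
\item[(W4)] The Euler characteristic of $W_k(Y)$ in $L_0$ is $e_k(Y)$. There is a natural spectral sequence with $E_2$-terms $H^j(W_k(Y))$ converging to $H_{k-j}(Y)$, whose differentials increase $j$.
\end{itemize}

Call a stack \emph{admissible} if it is the quotient of a smooth quasi-affine scheme of finite type by a product of general linear groups. Smooth quasi-projective varieties are admissible. An admissible stack $X$ has \emph{approximations} of any order $m$. By this we mean a quasi-projective scheme $Y$ which is open in a vector bundle over $X$, with complement of codimension $>m$ in each fibre. (Use matrices of maximal rank, as in \cite{To}.) By (W1), removing a closed subset of codimension $>k/2$ does not change $W_k$. Comparing two approximations with their fibre product therefore shows that $W_k(X):=W_k(Y)$, for $m$ large, is well defined and functorial in $X$. For $m$ large we also have $e_k(X)=e_k(Y)$ and $H_k(X)=H_k(Y)$. Thus (W1), (W4) and the bound in (W3) hold for admissible stacks.

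\section{Stacks of ramified torsors}

Fix a finite group $G$ and a positive integer $N$ which is invertible in $\kk$ and divisible by the order of every $\ell$-element of $G$. We may always take the $\ell$-part of $|G|$, and in characteristic zero we may take $|G|$. We also fix a primitive $N$'th root of unity. A \emph{commuting tuple} is a family $g=(g_i)_{i\in I}$ of pairwise commuting elements of $G$ with $g_i^N=1$, or equivalently a homomorphism $g\colon\mu_N^I\to G$. We write $[n]:=\{1,\dots,n\}$.

The objects of the category $\cC_{r,n}$ are the commuting tuples indexed by sets $I$ with $[r]\subseteq I\subseteq[r+n]$. If $g$ and $h$ are indexed by $I$ and $J$, there are no morphisms $g\to h$ unless $I\subseteq J$, and then
\[
\cC(g,h):=\bigl(\Gm^J\times\{x\in G: xg_ix^{-1}=h_i\text{ for all }i\in I\}\bigr)/\mu_N^J,
\]
where $\zeta\cdot(u,x)=(\zeta u,h(\zeta)x)$. Composition is $(v,y)(u,x)=(vu,yx)$, missing coordinates being $1$. The automorphism group $H_g:=\cC(g,g)$ lies in an exact sequence
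\begin{equation}\label{Hg}
1\to C_G(g)\to H_g\to\Gm^I\to1,\qquad (u,x)\mapsto u^N,
\end{equation}
and its group of components is $C_G(g)/\langle g\rangle$. Taking complex points of the morphism schemes gives a topological category with finitely many objects. Its classifying space $\B\cC_{r,n}$ depends only on $G$ and $N$.

Now let $S$ be a $\kk$-scheme with line bundles $L_1,\dots,L_m$ and sections $s_i$ of $L_i$. Let $\sqrt S$ be the stack of $N$'th roots of the pairs $(L_i,s_i)$. When the $L_i$ are trivialised it is $[S'/\mu_N^m]$, where $S'\subset S\times\A^m$ is given by $t_i^N=s_i$. Torsors over root stacks are a standard way of describing tame ramification (cf.\ \cite{BB}). We let $X_{r,n}$ be the stack whose objects over $S$ consist of $m=r+n$ pairs $(L_i,s_i)$ with $s_1=\dots=s_r=0$, together with a $G$-torsor over $\sqrt S$. Thus $X_{0,0}=\B G$. The locus in $X_{r,n+1}$ where the last section is invertible is $X_{r,n}$, and the locus where it vanishes is isomorphic to $X_{r+1,n}$.

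\begin{proposition}\label{stack}
The stack $X_{r,n}$ is admissible of pure dimension $-r$. The locus where exactly the $s_i$ with $i\in I$ vanish has codimension $|I|-r$. It is the disjoint union of the $\B H_g$, where $g$ runs over the conjugacy classes of commuting tuples indexed by $I$.
\end{proposition}
\begin{proof}
Over a geometric point of this locus the reduced root stack is $\B\mu_N^I$, so a torsor is given by a commuting tuple $g$. An automorphism consists of an element $\lambda\in\Gm^I$ and, once we choose $u$ with $u^N=\lambda$, an element $x\in C_G(g)$. Replacing $u$ by $\zeta u$ replaces $x$ by $g(\zeta)x$. Hence the automorphism group is $H_g$.

When the $L_i$ are trivialised, a torsor is the spectrum of a $(\Z/N)^m$-graded $\mathcal O_{S'}$-algebra with a $G$-action. Its graded pieces are locally free over $S$, and they have rank $|G|$ by the description over geometric points. After choosing bases in them, such graded algebras with $G$-action are parametrised, through their structure constants and the $s_i$, by an affine scheme of finite type. Being a torsor is an open condition. Hence $X_{r,n}$ is the quotient of a quasi-affine scheme by $\Gm^m\times\mathrm{GL}_{|G|}^{N^m}$.

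Finally, \'etale covers are insensitive to nilpotent thickenings, so the forgetful map $X_{r,n}\to\B\Gm^r\times[\A^1/\Gm]^n$ is \'etale. This gives smoothness and the remaining assertions.
\end{proof}

Each object $g$ of $\cC_{r,n}$, indexed by $I$, provides a chart. Let $A_g$ be the affine space of all $s\in\A^{r+n}$ with $s_i=0$ for $i\le r$ and $s_i=1$ for $i\notin I$. Its root stack is the quotient by $\mu_N^I$ of the scheme given by $t_i^N=s_i$ for $i\in I$ and $t_i=1$ for $i\notin I$. The trivial torsor with the action $\zeta(t,p)=(\zeta t,g(\zeta)p)$ defines a map $A_g\to X_{r,n}$. It is smooth, because its composite with the forgetful map is. The origin $o_g$ of $A_g$ maps to $\B H_g$.

A morphism $(u,x)\colon g\to h$ gives a map $A_g\to A_h$, $s\mapsto u^Ns$. The formula $(t,p)\mapsto(ut,xp)$ makes it a map over $X_{r,n}$, compatibly with composition. The computation of automorphisms above shows equally that the fibre of $A_h\to X_{r,n}$ over $o_g$ is $\cC(g,h)$.

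\begin{proposition}\label{nerve}
We have $H_*(X_{r,n})\cong H_*(\B\cC_{r,n},\Z_\ell)$.
\end{proposition}
\begin{proof}
Consider the bar construction
\[
Y_a:=\coprod_{g_0,\dots,g_a}A_{g_0}\times\cC(g_0,g_1)\times\dots\times\cC(g_{a-1},g_a),
\]
a simplicial scheme that is smooth over $X_{r,n}$. Its fibre $F_\bullet$ over $o_g$ is the nerve of the category of objects under $g$, and so has an extra degeneracy. Hence $[F_\bullet/H_g]\to\B H_g$ is an isomorphism on cohomology. The strata $\B H_g$ are smooth and finite in number, and their Thom classes pull back to Thom classes in $Y_\bullet$. Adding one stratum at a time and comparing Gysin sequences, we find that $Y_\bullet\to X_{r,n}$ is an isomorphism on cohomology.

As the $A_g$ are affine spaces, $Y_\bullet$ has the cohomology of the nerve of $\cC_{r,n}$. This nerve is defined over $\Z[1/N\ell,\zeta_N]$, and each of its terms is a finite disjoint union of split tori. Its $\ell$-adic cohomology is therefore the same over $\kk$ as over $\C$. Dualising gives the result.
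\end{proof}

\section{The invariants in all degrees}

The following lemma plays the part of properness. It says that a ramified torsor extends to a compactification, provided that we allow more divisors.

\begin{lemma}\label{extend}
Let $Y\to X_{r,n}$ be a smooth map from a connected quasi-projective scheme. There are a smooth projective variety $\overline Y$, an open subset $Y'\subseteq\overline Y$ and a projective alteration $Y'\to Y$ of degree prime to $\ell$ such that, for all large $n'$, the composite $Y'\to X_{r,n}\subseteq X_{r,n'}$ extends to $\overline Y$.
\end{lemma}
\begin{proof}
Over the function field $K_0$ of $Y$ the reduced root stack is $\operatorname{Spec}K_0\times\B\mu_N^r$. There the torsor is given by commuting homomorphisms $\rho\colon\mathrm{Gal}(K_0)\to G$ and $g\colon\mu_N^r\to G$. Choose an extension of $K_0$ of degree prime to $\ell$ over which the image of $\rho$ is an $\ell$-group. Take a projective closure of $Y$ whose boundary is the support of a Cartier divisor, normalise it in this extension and apply Gabber's theorem. We obtain $\overline Y$, and we let $Y'$ be the inverse image of $Y$. We may assume that the components $E_1,\dots,E_c$ of $\overline Y\setminus Y'$, together with the closures of the zero loci of the $s_i$ for $i>r$, form a divisor with simple normal crossings.

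Extend $L_1,\dots,L_r$ to $\overline Y$ in any way. For $i>r$ extend $(L_i,s_i)$ by taking the closure of the divisor of $s_i$, with its multiplicities. Add the pairs $(\mathcal O(E_j),1)$, which are trivial on $Y'$. It remains to extend the torsor to the resulting root stack.

Locally $\overline Y$ has \'etale coordinates $(x,z)$ in which the boundary is $z_1\cdots z_b=0$ and each old $s_i$ is zero or a monomial in $x$. The root stack then has an \'etale chart $T$ which is \'etale over $Z\times\A^b$. Here $Z=\{(x,t):t_i^N=s_i(x)\}$, and the coordinates $w_j$ of $\A^b$ satisfy $w_j^N=z_j$. The boundary of $T$ is thus a divisor with normal crossings relative to $Z$. By the relative form of Abhyankar's lemma (\cite[XIII, 5.5]{SGA}), a finite \'etale cover of its complement that is unramified at the generic points of the boundary extends to $T$, uniquely up to unique isomorphism. By uniqueness such local extensions glue.

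So let $K$ be the fraction field of the strict henselisation of $\overline Y$ at the generic point of $E_j$. We must show that the torsor is trivial over $K(z_j^{1/N})$. Over $K$ it is given by $\rho\cdot(g\circ\chi)$ for some $\chi\colon\mathrm{Gal}(K)\to\mu_N^r$. The images of $\mathrm{Gal}(K)$ under $\rho$ and $\chi$ have exponent dividing $N$. Both maps therefore factor through the quotient $\mu_N$ of tame inertia, and become trivial over $K(z_j^{1/N})$.
\end{proof}

The number of extra divisors is not under control. The next argument, which is modelled on stability arguments for FI-modules (cf.\ \cite{CE}), shows that this does not matter.

\begin{theorem}\label{pure}
If $n\ge k$, then $W_k(X_{r,n})$ is homotopy equivalent to $H_k(X_{r,n})$ placed in degree $0$. In particular $e_k(X_{r,n})=\{H_k(X_{r,n})\}$.
\end{theorem}
\begin{proof}
Fix a finitely generated $\Z_\ell$-module $P$ and put $h^j_k(X):=H^j(\mathrm{Hom}(P,W_k(X)))$. The triangles of (W1) give long exact sequences for these groups. Apply Lemma \ref{extend} to the components of an approximation $Y$ of $X_{r,n}$. The map $h^j_k(Y')\to h^j_k(Y)$ is onto by (W2), and $h^j_k(\overline Y)=0$ for $j\ge1$. Hence
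\begin{equation}\label{dies}
h^j_k(X_{r,n})\to h^j_k(X_{r,n'})\quad\text{is zero for $j\ge1$ and $n'$ large.}
\end{equation}
For $1\le i\le n$ let $U_i\cong X_{r,n-1}$ be the open substack of $X_{r,n}$ where $s_{r+i}\neq0$. We prove the following by induction on $k$, for all $r$ at once.
\begin{itemize}
\item[$(A_k)$] $h^j_k(X_{r,n})=0$ if $j\ge1$ and $n\ge k-j$.
\item[$(B_k)$] $\bigoplus_ih^0_k(U_i)\to h^0_k(X_{r,n})$ is onto if $n>k$.
\end{itemize}
Both are trivial for $k<0$.

For $(A_k)$ consider the exact sequence
\[
h^{j-1}_{k-2}(X_{r+1,n})\xrightarrow{\ \partial\ }h^j_k(X_{r,n})\to h^j_k(X_{r,n+1}).
\]
By (\ref{dies}) it suffices to show that $\partial=0$ for all $n\ge k-j$. If $j\ge2$, the source vanishes by $(A_{k-2})$. Let $j=1$, so that $n>k-2$. Let $U_i'\subset X_{r,n+1}$ be the locus where $s_{r+i}\ne0$, and put $D_i:=U_i'\setminus U_i$. By $(B_{k-2})$ the source of $\partial$ is generated by the images of the $h^0_{k-2}(D_i)$. By naturality, $\partial$ is given on such a group by the composite
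\[
h^0_{k-2}(D_i)\to h^1_k(U_i)\to h^1_k(X_{r,n}),
\]
where the first map lands in the kernel of $h^1_k(U_i)\to h^1_k(U_i')$. Renaming the last pair as the $(r+i)$'th gives an isomorphism $U_i'\cong X_{r,n}$ which is the identity on $U_i$. Hence the composite is zero.

For $(B_k)$, the complement of $\bigcup_iU_i$ has codimension $n>k/2$, so we may replace $X_{r,n}$ by this union. Repeated use of the Mayer--Vietoris sequence shows that the map is onto as soon as, for each $j\ge1$, $h^j_k$ vanishes on all $(j+1)$-fold intersections of the $U_i$. Such an intersection is isomorphic to $X_{r,n-j-1}$ and $n-j-1\ge k-j$, so $(A_k)$ applies.

Now let $n\ge k$, and represent $W_k(X_{r,n})$ by a bounded complex in non-negative degrees. If its last term lies in positive degree, then $(A_k)$ with $P$ equal to that term shows that the last differential has a section. We may then split off a contractible complex and repeat. Thus $W_k(X_{r,n})$ is homotopy equivalent to its $H^0$. Finally, the statements $(A_{k'})$ for $P=\Z_\ell$ say that all terms of the spectral sequence (W4) with $j\ge1$ and total degree at most $n$ vanish. The edge map $H_k(X_{r,n})\to H^0(W_k(X_{r,n}))$ is therefore an isomorphism.
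\end{proof}

\begin{theorem}\label{main}
Let $G$ be a finite group, $\kk$ an algebraically closed field and $\ell$ a prime invertible in $\kk$. For all $n\ge k\ge0$ we have
\[
e_k(G)=\sum_{0\le r\le k/2}(-1)^r\binom nr\{H_{k-2r}(\B\cC_{r,n-r},\Z_\ell)\}.
\]
If $\kk$ has characteristic zero and $N=|G|$, the same formula with $\Z$ in place of $\Z_\ell$ gives Ekedahl's integral invariants.
\end{theorem}
\begin{proof}
The stack $\B G$ is the complement in $X_{0,n}$ of the $n$ divisors $s_i=0$, and any $r$ of them intersect in a copy of $X_{r,n-r}$. Hence
\[
\{\B G\}=\sum_{r}(-1)^r\binom nr\{X_{r,n-r}\}.
\]
As $X_{r,n-r}$ has dimension $-r$, we have $H^{-k}(\{X_{r,n-r}\})=e_{k-2r}(X_{r,n-r})$. Since $n-r\ge k-2r$, Theorem \ref{pure} and Proposition \ref{nerve} give the formula. The last statement follows by letting $\ell$ vary.
\end{proof}

\begin{corollary}\label{indep}
The $\ell$-adic invariants $e_k(G)$ are the same over all algebraically closed fields of characteristic different from $\ell$. In particular Ekedahl's theorem holds $\ell$-adically in every such characteristic, including those that divide $|G|$.
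\end{corollary}
\begin{proof}
Take for $N$ the $\ell$-part of $|G|$. The right hand side of the formula then makes no reference to $\kk$.
\end{proof}

\begin{remark}
One can also use the open strata of $X_{0,n}$. By (\ref{Hg}) we have $\{\B H_g\}=\{\B C_G(g)\}/(\mathbb L-1)^{|I|}$. Putting $e(G,t):=\sum_ke_k(G)t^k$, we get a recursion over centralisers,
\[
\sum_k\{H_k(\B\cC_{0,n})\}t^k\equiv\sum_r\binom nr\Bigl(\frac{t^2}{1-t^2}\Bigr)^r\sum_g e(C_G(g),t)\pmod{t^{n+1}},
\]
where $g$ runs over the conjugacy classes of commuting $r$-tuples. For instance, $e_4(G)=\{H_4(\B\cC_{0,4})_\tors\}-4\sum_ge_2(C_G(g))$, the sum being over classes of $1$-tuples.
\end{remark}

\section{Non-triviality results}

In view of Corollary \ref{indep}, \emph{from now on $\kk=\C$ and $N=|G|$}, and we use singular (co)homology. Put
\[
E(G):=H^3(X_{0,3},\Q/\Z)\cong H^3(\B\cC_{0,3},\Q/\Z).
\]
Let $\Alt(G)$ be the group of conjugation invariant $\Q/\Z$-valued functions $\omega$ on commuting pairs in $G$ such that $\omega(g,g)=0$, $\omega(g,h)=-\omega(h,g)$, and $\omega(g,-)$ is a homomorphism on $C_G(g)$. A central extension of $G$ by $\Q/\Z$ gives such a function, namely the commutator of lifts.

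\begin{theorem}\label{third}
The group $E(G)$ is finite and $e_3(G)=\{E(G)^\vee\}$. There is an exact sequence
\[
0\to B_0(G)\to H^2(G,\Q/\Z)\to\Alt(G)\to E(G)\to H^3(G,\Q/\Z).
\]
\end{theorem}
\begin{proof}
The strata $\B H_g$ have no odd rational cohomology, so neither has $X_{r,n}$. This gives finiteness.

For $n\ge1$ the components of $X_{r,n}$ are simply connected. Indeed, each has a dense open stratum $\B H_g$, so its fundamental group is a quotient of $C_G(g)/\langle g\rangle$. An element $h\in C_G(g)$ is represented by a loop around the origin in the chart $A_{(g,h)}=\A^1$, and so is trivial. Theorem \ref{main} with $n=k=3$ now gives $e_3(G)=\{H_3(X_{0,3})\}$.

Put $X:=X_{0,3}$ and $D:=X\setminus\B G$, and use coefficients $\Q/\Z$. We have an exact sequence $H^2(G)\to H^3_D(X)\to H^3(X)\to H^3(G)$. Filtering $D$ by codimension identifies $H^3_D(X)$ with the kernel of the residue map
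\[
\bigoplus_{|I|=1}H^1(\B H_g)\to\bigoplus_{|I|=2}H^0(\B H_g),
\]
the sums being over strata. An element of the source is a triple $(\omega_1,\omega_2,\omega_3)$ of invariant functions on commuting pairs such that $\omega_i(g,-)$ is a character of $C_G(g)/\langle g\rangle$.

Consider the stratum of a pair $(g,h)$ indexed by $(i,j)$. In its chart $\A^2$ the residue at the origin is the sum of the residues along the two punctured axes, which is $\pm(\omega_i(g,h)+\omega_j(h,g))$. As there are three indices, these all vanish precisely when the $\omega_i$ are equal and antisymmetric. Thus $H^3_D(X)=\Alt(G)$. The same chart shows that $H^2(G)\to\Alt(G)$ is, up to sign, evaluation on the torus $\Gm^2\to\B G$ given by $(g,h)$. This is the commutator map. Its kernel consists of the classes that vanish on all abelian subgroups, which is $B_0(G)$.
\end{proof}

\begin{example}\label{p5}
Let $\ell\ge5$ and let $G$ be the free group of exponent $\ell$ and class $3$ on two generators $x,y$. It has order $\ell^5$. With $c=[x,y]$, its centre $Z$ has basis $[c,x],[c,y]$, and the centraliser of a non-central $g$ is $\langle g\rangle\times Z$. Hence every bilinear map $b\colon Z\times G^{\mathrm{ab}}\to\Q/\Z$ extends uniquely to an element of $\Alt(G)$. If it comes from a central extension, the Hall--Witt identity gives $b([c,x],y)=b([c,y],x)$. Thus $e_3(G)\ne0$.
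\end{example}

\begin{example}\label{heis}
Let $q=\ell^f$. Let $U$ be a group with centre $Z\cong\F_q$ and $V:=U/Z\cong\F_q^2$, whose commutator map $V\times V\to Z$ is the determinant. Two elements commute precisely when their images lie on a common $\F_q$-line. Hence any family of alternating biadditive forms on the $q+1$ lines defines an element $\omega\in\Alt(U)$.

Suppose that $\omega$ comes from a central extension. The inverse image $\widetilde Z$ of $Z$ is then central, so the commutator is an alternating biadditive map $V\times V\to\widetilde Z$. Composing with a retraction $\widetilde Z\to\Q/\Z$, we see that the family is the restriction of a single alternating form on $V$. Forms factoring through the determinant restrict to zero. Therefore the $\ell$-rank of $E(U)$ is at least
\[
(q+1)\binom f2-\binom{2f}2+f=(q-3)\binom f2.
\]
\end{example}

\subsection{Some simple groups}

The group $U$ of Example \ref{heis} occurs as a Sylow subgroup of simple groups, but the forms just constructed are usually not invariant under its normaliser. We shall see that they nevertheless force some invariants to be non-zero.

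\begin{proposition}\label{sylow}
Let $U$ be a Sylow $\ell$-subgroup of $G$ with centre $Z$. Write $N_G(U)=U\rtimes T$ and $T_0:=C_T(Z)$. Assume that
\begin{itemize}
\item[(a)] $Z$ is elementary abelian, $U/Z$ is abelian, and $C_U(g)$ is abelian for $g\in U\setminus Z$,
\item[(b)] $U$ meets every other Sylow $\ell$-subgroup in an abelian group, and
\item[(c)] the elements of $T\setminus T_0$ have no non-trivial fixed points on $Z$.
\end{itemize}
If $\ell$ divides $|E(UT_0)|$, then the $\ell$-part of $e_k(G)$ is non-zero for infinitely many $k$.
\end{proposition}
\begin{proof}
Define $\overline W_k$ in the same way as $W_k$, using homology with coefficients $\F_\ell$. Put $\Psi(X):=\bigoplus_{j,k}H^j(\overline W_k(X))^\vee$, call $k$ the weight, and let $\Phi(X)$ be the part of odd weight. As they come from functors on motives, $\Psi$ and $\Phi$ have Gysin sequences and transfers for finite \'etale maps. They are modules over the Chow ring, a class of codimension $i$ raising the weight by $2i$ and preserving $j$. Moreover $\Psi$ satisfies the K\"unneth formula.

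For a finite abelian group $C$ we have $\Phi(\B C)=0$, since $\B C$ is a torus bundle over some $\B\Gm^a$. Put $M:=\Phi(\B U)$. By the stable elements formula and (b), we have $\Phi(\B G)=M^T$ and $\Phi(\B(UT_0))=M^{T_0}$.

Let $f$ be the rank of $Z$ and $d:=[U:Z]$. For $\chi$ in the character group $\widehat Z$ put $V_\chi:=\mathrm{Ind}_Z^U\chi$. Let $\sigma$ be a linear section of the natural map from the $\F_\ell$-vector space with basis $\widehat Z$ to $\widehat Z$. We let $R:=\mathrm{Sym}(\widehat Z)$ act on $M$ as follows: if $\sigma(\psi)=\sum a_\chi[\chi]$, then $\psi$ acts as $\sum a_\chi c_d(V_\chi)$.

We claim that $M$ is a free $R$-module. The argument is that of Broto and Henn \cite{BH} for Duflot's theorem. The multiplication $U\times Z\to U$ has a section, so $M$ is an $R$-module retract of $\Phi(\B U\times\B Z)=M\otimes\Psi(\B Z)$. On the latter $c_d(V_\chi)$ acts as $c_d(V_\chi\boxtimes\chi)$, which is $1\otimes c_1(\chi)^d$ plus terms raising the weight in $M$. As $d$ is a power of $\ell$, the element $\psi$ acts on the associated graded module as $1\otimes c_1(\psi)^d$. The Gysin sequence of $\B\mu_\ell\to\B\Gm$ shows that $\Psi(\B Z)$ is free over the polynomial ring generated by the $c_1(\psi)$, hence also over the subring of $d$'th powers. The claim follows.

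First choose a basis $\chi_1,\dots,\chi_f$ of $\widehat Z$ and take $\sigma(\chi_i)=[\chi_i]$. By freeness and the Gysin sequences,
\[
M/R_+M=\Phi([\Omega/U]),\qquad\Omega:=\prod_i(V_{\chi_i}\setminus0).
\]
A non-trivial stabiliser $S$ of a point of $\Omega$ meets $Z$ trivially. By (a), $S$ is abelian and $C:=N_U(S)=C_U(S)$ is abelian. All larger stabilisers are abelian as well, so they lie in $C$. The locus $\Omega_S$ of points with stabiliser $S$ is thus the complement, in a representation of $C$, of finitely many subrepresentations. Induction on the dimension, stratifying by their intersections, gives $\Phi([\Omega_S/C])=0$. Hence $\Phi([\Omega/U])$ equals $\Phi$ of the free locus, which is a variety of dimension $fd$. By (W3), $M/R_+M$ is finite dimensional with weights $<2fd$. Comparing Hilbert series, we see that the same holds for every $\sigma$.

Now take $\sigma$ to be $T$-equivariant, as we may since $\ell\nmid|T|$. For $c\in T$ put $P(c,t):=\sum_{j,k}(-1)^j\varphi_{j,k}(c)t^k$, where $\varphi_{j,k}$ is the Brauer character of the $(j,k)$-component of $M$. Then
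\[
P(c,t)=\frac{Q_c(t)}{\prod_{i=1}^f(1-\lambda_it^{2d})},\qquad\deg Q_c<2fd,
\]
where $Q_c$ is a polynomial and the $\lambda_i$ are the lifts to $\C$ of the eigenvalues of $c$ on $\widehat Z$. If $c\in T_0$, all poles satisfy $t^{2d}=1$. If $c\notin T_0$, none does, by (c).

Let $\nu$ be the homomorphism that counts finite cyclic summands of $\ell$-power order. By the universal coefficient theorem, for $k$ odd the Euler characteristic of $\overline W_k(\B G)$ is $\nu(e_k(G))+\nu(e_{k-1}(G))$. If the proposition were false, $\sum_{c\in T}P(c,t)$ would thus be a polynomial. Then $\sum_{c\in T_0}P(c,t)$ would have no poles. As it vanishes at infinity, it would be zero. But by Theorem \ref{third} and Ekedahl's theorem its coefficient of $t^3$ is
\[
|T_0|\bigl(\nu(E(UT_0))+\nu(B_0(UT_0))\bigr)>0.\qedhere
\]
\end{proof}

\begin{theorem}\label{simple}
Let $q=\ell^f$ with $f\ge2$, and let $G$ be one of $\mathrm{SL}_3(q)$, $\mathrm{PSL}_3(q)$, $\mathrm{SU}_3(q)$ and $\mathrm{PSU}_3(q)$. Then infinitely many $e_k(G)$ are non-zero, and $\{\B G\}\ne1$ over every field of characteristic different from $\ell$.
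\end{theorem}
\begin{proof}
The group $U$ of unitriangular matrices in $G$ is as in Example \ref{heis}, which gives (a). By the Bruhat decomposition its intersection with another Sylow subgroup is conjugate to $U\cap wUw^{-1}$ with $w\neq1$ in the Weyl group, and this is abelian. The diagonal group $T$ acts $\F_q$-linearly on $V$ and through the determinant on $Z$, which gives (c). The image of $T_0$ lies in a maximal torus $T_1$ of $\mathrm{SL}(V)$. In the linear case $T_1$ consists of the maps $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$. In the unitary case it is $\mu_{q+1}$ acting on $V=\F_{q^2}$.

Choose a line in $V$, different from the two axes in the linear case. As $f\ge2$ it carries a non-zero alternating biadditive form. Its stabiliser in $T_1$ is $\{\pm1\}$, so this form extends to a $T_1$-invariant family which is zero outside the orbit of the line. Let $\omega\in\Alt(U)$ be the corresponding element.

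Suppose that $\omega$ came from $H^2(U,\Q/\Z)$. By Example \ref{heis} the family would be the restriction of an alternating form $b$ on $V$, and by averaging we could take $b$ to be $T_1$-invariant. In the linear case $b$ vanishes on the axes and $b((x,0),(0,y))$ depends only on $xy$, so $b$ factors through the determinant. In the unitary case $b(\lambda v,w)=b(v,\bar\lambda w)$ for $\lambda\in\mu_{q+1}$, and hence for all $\lambda\in\F_{q^2}$, since $\mu_{q+1}$ generates this ring. Thus $b(v,w)=\phi(v\bar w)$, where $\phi$ vanishes on norms, that is, on $\F_q$. In both cases $b$ vanishes on every line, a contradiction.

Extend $\omega$ to $UT_0$ by $\omega(g,h):=\omega(g_\ell,h_\ell)$, where $g_\ell$ is the $\ell$-part of $g$. The function $\omega(g_\ell,-)$ is an invariant character of the normal Sylow subgroup $C_U(g)$ of $C_{UT_0}(g)$. It therefore extends to a character of $C_{UT_0}(g)$ which is trivial on elements of order prime to $\ell$, and this character is $\omega(g,-)$. We get an element of order $\ell$ in $\Alt(UT_0)$. It does not come from $H^2$, because its restriction to $U$ does not. By Theorem \ref{third}, $\ell$ divides $|E(UT_0)|$. We conclude by Proposition \ref{sylow} and Corollary \ref{indep}.
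\end{proof}

\begin{remark}
The condition on the characteristic is needed, as $\{\B\,\mathrm{SL}_3(q)\}=1$ over $\F_q$ by \cite[Prop.~3.2]{Ek}.
\end{remark}

\section{The third invariant and Noether's problem}

Let $ku$ denote connective complex $K$-theory. For a smooth projective variety $Y$ put
\[
J(Y):=\mathrm{coker}\bigl(ku^4(Y)_\tors\to H^4(Y,\Z)_\tors\bigr).
\]
Since $ku^4(Y)=[Y,\mathrm{BSU}]$, the map is the second Chern class up to sign. This group is closely related to the strong coniveau filtration of Benoist and Ottem \cite{BO}. Other birational invariants made from $ku$ are studied by Ershov \cite{Er}.

The corresponding cokernels in even degrees $\le2$ vanish, because a line bundle $L$ with torsion first Chern class gives a torsion element $L-1$ of $ku^2$. The blow-up and projective bundle formulas hold compatibly in $ku$ and in cohomology, so neither operation changes $J$. By weak factorisation \cite{AKMW}, $J$ is a stable birational invariant.

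\begin{lemma}\label{ktheory}
If $Y$ is an approximation of $X_{0,3}$ of sufficiently large order, then the map $ku^4(Y)_\tors\to H^4(Y,\Z)$ is zero.
\end{lemma}
\begin{proof}
Represent the homotopy type of $X_{0,3}$ by a CW-complex $X$ with finite skeleta $X^{(m)}$. For $m\ge5$ consider the finite set of torsion elements of $ku^4(X^{(m)})$ with non-zero image in $H^4(X^{(m)})=H^4(X)$. It suffices to show that one of these sets is empty, because $X^{(m)}\to X$ lifts to any approximation of large order. If none is empty, neither is their inverse limit. We then get $\xi\in K^0(X)$ which is torsion on each skeleton and for which $c_2(\xi)$ is a non-zero torsion class.

We show that $\xi$ vanishes on $X_{0,1}$. First, $\xi$ pulls back to zero under any map $\B S\to X$ with $S$ a torus, since $K^0(\B S)$ is the inverse limit of the torsion free $K$-groups of products of projective spaces.

Let $\B H_g$ be a stratum of $X_{0,1}$, so that $g$ is indexed by $I\subseteq\{1\}$. A cyclic subgroup of $H_g$ lies in the image $H'$ of $\Gm^I\times\langle g,h\rangle$ for some $h\in C_G(g)$. Let $g'$ be $g$ extended by $h$ at the index $2$. The natural map $H'\to H_{g'}$ lands in the identity component $S$, which is a torus, and $H'$ fixes the image of $o_g$ in $A_{g'}$. Hence $\B H'\to X$ factors through $[A_{g'}/S]\simeq\B S$. So $\xi$ vanishes on all finite cyclic subgroups of $H_g$. For a finite group $F$, the group $K^0(\B F)$ is detected on cyclic subgroups and $K^1(\B F)=0$ (\cite{At}). Thus $\xi$ vanishes on all finite subgroups of $H_g$, and in particular on $\B G$.

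Suppose now that $I=\{1\}$. Let $L$ be the character of $H_g$ in (\ref{Hg}), which is also the normal bundle of the stratum. The kernel of $L^a$ is finite for $a\ge1$, so by the Gysin sequence $\xi|_{\B H_g}$ is divisible by $1-L^a$ for every $a$. By the completion theorem \cite{AS}, $K^0(\B H_g)$ is an inverse limit of rings that are finitely generated as groups. It therefore embeds in a product of finite rings, in each of which some $L^a$ equals $1$. Hence $\xi|_{\B H_g}=0$.

Let $i$ be the inclusion of the closed strata in $X_{0,1}$. As $\xi$ vanishes on $\B G$, we have $\xi|_{X_{0,1}}=i_*\eta$ for some $\eta$. Then $i^*i_*\eta=0$, so $\eta$ is killed by the Euler class of $L$. The circle bundle of $L$ is $\B C_G(g)$, which has no $K^1$, so this Euler class is not a zero divisor. Thus $\eta=0$ and $\xi|_{X_{0,1}}=0$.

Finally, $H^4(X_{0,n},\Z)_\tors=H^3(X_{0,n},\Q/\Z)$, as there is no odd rational cohomology. For $n\ge1$ we have $H^1(X_{1,n},\Q/\Z)=0$, so the restriction $H^3(X_{0,n+1},\Q/\Z)\to H^3(X_{0,n},\Q/\Z)$ is injective. It follows that $c_2(\xi)=0$, a contradiction.
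\end{proof}

\begin{theorem}\label{birational}
Let $V$ be a faithful complex representation of $G$ and $\overline Y$ a smooth projective model of $V/G$. Then $E(G)\cong J(\overline Y)$. In particular $e_3(G)$ is a stable birational invariant of $V/G$, and it vanishes if $V/G$ is stably rational.
\end{theorem}
\begin{proof}
Let $Y$ be as in Lemma \ref{ktheory}. Restricting to $\B G$ shows that $Y$ is birational to the quotient of a faithful representation. All such quotients are stably birational, by the no-name lemma. We may therefore assume that $\overline Y$ is a compactification of $Y$ whose boundary $D$ has simple normal crossings.

By (W3) and Theorem \ref{pure}, applied for all $\ell$, the sequence
\[
0\to H_3(Y)\to H_3(\overline Y)\to H_1(D^{(1)})\to0
\]
is exact. Take Pontryagin duals and apply the Bockstein maps, recalling that $H_3(Y)$ is finite. We find that the restriction
\[
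H^4(\overline Y,\Z)_\tors\to H^4(Y,\Z)_\tors=E(G)
\]
is onto, and that its kernel is the Gysin image of $H^2(D^{(1)},\Z)_\tors$. Classes in the latter group lift to torsion elements of $ku^2(D^{(1)})$, so the kernel lies in the image of $ku^4(\overline Y)_\tors$. The opposite inclusion is Lemma \ref{ktheory}.
\end{proof}

Thus an element of $\Alt(G)$ that does not come from a central extension obstructs both the equality $\{\B G\}=1$ and the stable rationality of $V/G$. For the groups of Example \ref{p5} with $\ell=5,7$ this agrees with the computer calculations of unramified cohomology in \cite{HKY}. We make no claim of birational invariance for $k\ge4$, where the centralisers contribute to the formula. In particular Theorem \ref{simple} does not by itself decide Noether's problem for the groups concerned.

\end{document}
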